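\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\twr}{twr}

\title{Tower heights for semi-algebraic relations of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adibelli and Tomon showed that the Ramsey numbers of semi-algebraic relations defined by polynomials of degree $D$ are bounded by a tower whose height depends only on $D$, and not on the arity or the dimension. They placed the optimal height between $D-1$ and $O(D^3)$. We prove that it is $D$ or $D+1$, and that for quadratic relations it is exactly $3$.

This follows from a stronger Ramsey-type theorem. Given boundedly many polynomials of degree $D$, every sequence of $\twr_{D+1}(n^c)$ points has $n$ terms on which each polynomial has constant sign and is, up to a constant factor, a product of functions of the individual points. For this theorem, the height $D+1$ is optimal for every $D$.
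\end{abstract}

\section{Introduction}

{\bf Background and motivation.}
Let $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Erd\H os and Rado \cite{ER} proved that any two-coloring of the $k$-tuples of a set of size $\twr_k(cn)$ has a monochromatic subset of size $n$. The colorings that arise in geometry are usually given by signs of polynomials, and for these one can do better.

A $k$-ary \emph{semi-algebraic relation} on $\mathbb R^d$ is one whose truth value is determined by the signs of finitely many real polynomials in the coordinates of $k$ points. A sequence of points is \emph{homogeneous} if the relation holds for all of its $k$-term subsequences or for none. Let $R_k^{d,D,m}(n)$ be the least $N$ such that, for every relation given by at most $m$ polynomials of degree at most $D$, every sequence of $N$ points has a homogeneous subsequence of length $n$.

Alon, Pach, Pinchasi, Radoi\v ci\'c, and Sharir \cite{APPRS} showed that this function is polynomially bounded when $k=2$. Conlon, Fox, Pach, Sudakov, and Suk \cite{CFPSS} proved the bound $\twr_{k-1}(n^c)$ for all $k\ge2$ and showed that this height is attained. Their upper bound rests on the observation that the Erd\H os--Rado argument preserves algebraic structure: it replaces the last variable by a fixed point. Their lower bound realizes the Erd\H os--Hajnal stepping-up construction by differences of points.

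In those examples, both the dimension and the degree grow with $k$. It is natural to ask how the height behaves when one of them is kept small. For $d=1$, Bukh and Matou\v sek \cite{BM} proved a double exponential bound for every arity. Here we keep the degree fixed and allow any arity and dimension.

\medskip
\noindent{\bf Ramsey numbers for relations of low degree.}
Let $h(D)$ be the least $h$ such that, for all $k,d,m$, we have $R_k^{d,D,m}(n)\le \twr_h(n^{O(1)})$. Jin and Tomon \cite{JT} proved that $h(1)=2$. Adibelli and Tomon \cite{AT} proved that $h(D)$ is always finite, with
$$D-1\le h(D)=O(D^3),$$
and remarked that their upper bound is probably far from the truth. Our main result determines $h(D)$ up to an additive error of one. Throughout, $n\ge2$.

\begin{theorem}\label{main}
For all $k,d,D,m\ge1$, there is a constant $c=c(k,d,D,m)$ such that
$$R_k^{d,D,m}(n)\le \twr_{D+1}(n^c).$$
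\end{theorem}

Comparing this with known constructions gives the following.

\begin{corollary}\label{height}
We have $D\le h(D)\le D+1$ for every $D$, and $h(2)=3$.
\end{corollary}

We do not decide between the two values when $D\ge3$. However, our proof controls the sizes of the polynomials as well as their signs, and for that problem we find the exact height.

Let $f$ be a real function on the increasing $k$-tuples of an ordered set $X$. We say that $f$ \emph{splits on $X$ with factor $C$} if there are $\sigma\in\{-1,0,1\}$ and positive functions $w_1,\dots,w_k$ on $X$ such that
$$f(x_1,\dots,x_k)\in \sigma\, w_1(x_1)\cdots w_k(x_k)\cdot[1,C]\qquad\text{for all }x_1<\dots<x_k.$$
Here $\gamma\cdot[1,C]$ means $\{\gamma\theta:1\le\theta\le C\}$. In particular, a function that splits has constant sign. We identify a sequence with its ordered set of indices.

A polynomial in $k$ points has \emph{width} at most $D$ if each monomial involves coordinates of at most $D$ of the points. The width is at most the degree, so the next theorem implies Theorem \ref{main}.

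\begin{theorem}\label{split}
Let $f_1,\dots,f_m$ be polynomials in $k$ points of $\mathbb R^d$, of degree at most $t$ and width at most $D\ge1$. Every sequence of at least $\twr_{D+1}(n^c)$ points has a subsequence of length $n$ on which each $f_j$ splits with factor $3^{D+1}$, where $c=c(k,d,t,m)$.
\end{theorem}

For $s\le d$, let $\Delta_s(p_0,\dots,p_s)$ be the determinant whose $j$th column consists of $1$ and the first $s$ coordinates of $p_j$. It has degree $s$. These polynomials show that the height in Theorem \ref{split} cannot be lowered.

\begin{theorem}\label{sharp}
For all integers $D,n\ge1$ and every $C\ge1$, there is a sequence of $\twr_{D+1}(n)$ points in $\mathbb R^D$ such that every subsequence on which $\Delta_1,\dots,\Delta_D$ all split with factor $C$ has length at most $2^Dn$.
\end{theorem}

\medskip
\noindent{\bf Applications.}
Sums of pairwise interactions have width two, however many points they involve. Let $g$ be a polynomial in two points of $\mathbb R^d$, such as the squared distance. The \emph{cost} of a graph $G$ on $[k]$ at $(p_1,\dots,p_k)$ is the sum of $g(p_i,p_j)$ over the edges $ij$ of $G$ with $i<j$.

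\begin{corollary}\label{cost}
Every sequence of at least $2^{2^{n^c}}$ points in $\mathbb R^d$ has a subsequence of length $n$ all of whose $k$-tuples rank the graphs on $[k]$ by cost in the same way, where $c$ depends only on $k$, $d$, and $\deg g$.
\end{corollary}

\medskip
\noindent{\bf Organization.}
Section \ref{upper} contains the proof of Theorem \ref{split}. Theorem \ref{sharp} and Corollary \ref{height} are proved in Section \ref{lower}, and Corollary \ref{cost} in Section \ref{apps}. We end with some open questions.

\section{Upper bounds}\label{upper}

As in \cite{BM,JT}, we aim to write each polynomial as a sum in which one summand dominates. We spend one exponential on choosing an origin that prevents the summands from having comparable sizes throughout a long subsequence. We then spend $D-1$ exponentials on comparing the summands. For this we use a multiplicative version of the argument of Conlon et al.~\cite{CFPSS}, in which replacing the last variable by a fixed point preserves the size of a multilinear form, up to a weight depending only on that variable.

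Both parts use the greedy procedure of Erd\H os and Rado. We maintain a set $Q$ of chosen elements and a reservoir $S$ of later elements. In each round we move the first element of $S$ to $Q$. We then shrink $S$ several times, so that it meets certain \emph{requests} determined by the elements chosen so far. Suppose that $M$ rounds involve $M^{O(1)}$ requests, and that each request can be met while keeping a fraction $L^{-O(1)}$ of $S$, provided $|S|\ge L\ge2$. Then the procedure can be completed starting from $L^E$ elements, for some $E=M^{O(1)}$.

\subsection{Choosing the origin}

A \emph{$K$-combination} of points $v_1,\dots,v_s$ is a point $\sum\alpha_iv_i$ with $\sum\alpha_i=1$ and $\sum|\alpha_i|\le K$. This is a real analogue of a convex combination over a valued field (see \cite{CM}). If an affine function is within $\eta$ of $1$ at every $v_i$, then it is within $K\eta$ of $1$ at every $K$-combination.

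\begin{theorem}\label{origin}
For every $d$ there are $K$ and $c$ with the following property. For $M\ge2$, every sequence of at least $2^{M^c}$ points in $\mathbb R^d$ has a subsequence of length $M$ for which some point $z\in\mathbb R^d$ is a $K$-combination of every $(d+1)(d+2)$ of its terms.
\end{theorem}

For $d=1$, this is a form of the lemma of Rosenthal and of Bukh and Matou\v sek \cite{BM} on subsequences with geometrically changing differences. What matters for us is that one exponential suffices in every dimension.

Call a sequence in $\mathbb R^d$ \emph{$K$-anchored} at a nonempty affine subspace $Z$ if every $d+2$ of its terms have a $K$-combination in $Z$.

\begin{lemma}\label{slab}
Let $|S|\ge L\ge d+2$, and suppose that no subsequence of $S$ of length $L$ is $K$-anchored at $Z$. Then some affine function $\ell$ vanishing on $Z$ satisfies $|\ell(v)-1|\le(d+1)/K$ for at least $|S|/L^{d+2}$ terms $v$ of $S$.
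\end{lemma}

\begin{proof}
Call a set of $d+2$ terms $v_1,\dots,v_{d+2}$ \emph{bad} if it has no $K$-combination in $Z$. For a bad set, let $U\subset\mathbb R^{d+2}$ be the space of vectors $(\ell(v_i))_i$, where $\ell$ is affine and vanishes on $Z$. Let $\rho$ be the distance from $(1,\dots,1)$ to $U$ in the maximum norm. If $\rho>1/K$, then duality gives $\alpha\perp U$ with $\sum\alpha_i=1$ and $\sum|\alpha_i|=1/\rho<K$. Every affine function vanishing on $Z$ then vanishes at $\sum\alpha_iv_i$, so this point lies in $Z$, a contradiction. Hence some affine function vanishing on $Z$ is within $1/K$ of $1$ on the bad set.

Among any $d+2$ points, one is a $(d+1)$-combination of the others: take an affine dependence and divide by a coefficient of largest absolute value. Write every bad set as $B\cup\{v\}$, where $v$ is such a point. Put $N=|S|$. Since every $L$ terms include a bad set, there are at least $\binom N{d+2}/\binom L{d+2}$ bad sets. Some $B$ therefore occurs with at least
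$$\frac{N-d-1}{(d+2)\binom L{d+2}}\ge\frac{N-d-1}{L^{d+2}}$$
different terms $v$. Take $\ell$ vanishing on $Z$ and within $1/K$ of $1$ on $B$. It is within $(d+1)/K$ of $1$ at all these $v$. Counting the terms of $B$ as well gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{origin}]
We may assume $M\ge d+2$. Let $E$ be a sufficiently large power of $M$, and put
$$N_e=M^{E^e},\qquad K_e=(2d+2)^{d-e}\qquad(0\le e\le d).$$
Then $N_d\le2^{M^c}$, and every sequence is $1$-anchored at $\mathbb R^d$. Choose the least $e$ for which there is a subsequence $X$ of length $N_e$ that is $K_e$-anchored at an affine subspace $Z$ of dimension $e$. If $e=0$, we are done. Otherwise put $L=N_{e-1}$, so that $|X|=L^E$. For each set $G$ of $d+2$ terms of $X$, fix a $K_e$-combination $z_G\in Z$.

Run the greedy procedure on $X$ for $M+d+2$ rounds. We make a request for each list $G_0,\dots,G_{r-1}$ of $(d+2)$-element subsets of $Q$, where $1\le r\le e$ and each set lies entirely before the next. The request is made when the last element of $G_{r-1}$ is chosen. Take an affine subspace of dimension $e-1$ containing $z_{G_0},\dots,z_{G_{r-1}}$. By the minimality of $e$ and Lemma \ref{slab}, there is an affine function vanishing on this subspace and within
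$$\frac{d+1}{K_{e-1}}=\frac1{2K_e}$$
of $1$ on at least a fraction $L^{-(d+2)}$ of the reservoir. Keep this part of the reservoir. There are $O(M^{d(d+2)})$ requests, so the procedure can be completed.

Let $G^*$ consist of the last $d+2$ chosen terms, and put $z=z_{G^*}$. Take any $(e+1)(d+2)$ of the first $M$ chosen terms and divide them, in order, into sets $G_0,\dots,G_e$ of size $d+2$. Let $\ell_0=1$, and let $\ell_r$ be the function obtained for $G_0,\dots,G_{r-1}$. Then
$$\ell_r(z_{G_i})=0\quad(i<r),\qquad
\ell_r(z_{G_i})\in[\tfrac12,\tfrac32]\quad(i\ge r),\qquad
\ell_r(z)\in[\tfrac12,\tfrac32].$$
The matrix $(\ell_r(z_{G_i}))$ is triangular and nonsingular. Thus the points $z_{G_i}$ form an affine basis of $Z$, and $z=\sum\beta_iz_{G_i}$ with $\sum\beta_i=1$. Applying $\ell_r$ gives
$$|\beta_r|\le3\Big(1+\sum_{i>r}|\beta_i|\Big),$$
whence $\sum|\beta_i|\le4^{e+1}$. So $z$ is a $4^{e+1}K_e$-combination of the given terms, and $K=4^{d+1}K_0$ works.
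\end{proof}

\begin{corollary}\label{spread}
Let $v_1,\dots,v_M$ and $z$ be given by Theorem \ref{origin}. For every linear functional $\ell$, every $a>0$, and every $R\ge1$, the number of $i$ with $a\le|\ell(v_i-z)|\le Ra$ is bounded in terms of $d$ and $R$.
\end{corollary}

\begin{proof}
If $(d+1)(d+2)$ of the values $\ell(v_i-z)$ lay in an interval $[b,b+b/(2K)]$ with $b>0$, then expressing $z$ as a $K$-combination would give
$$0=\sum\alpha_i\ell(v_i-z)\ge b-b/2>0.$$
Now cover $[a,Ra]$ by boundedly many such intervals, and apply this to $\ell$ and $-\ell$.
\end{proof}

\subsection{A multiplicative pigeonhole principle}

In the usual Erd\H os--Rado argument, a request makes the sign of a function constant on the reservoir. We would like to make its size nearly constant too. This is impossible if the function takes values at too many scales. The next lemma shows that it becomes possible after division by one of $d$ fixed weights.

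Consider vectors $u_x\in\mathbb R^d$ indexed by an ordered set. For a linear functional $\varphi$, write $\varphi(x)=\varphi(u_x)$. Functionals $\varphi_1,\dots,\varphi_h$ are \emph{$\Lambda$-separated} on $X$ if they are positive on $X$ and, for $s\ne s'$, the values of $\varphi_s/\varphi_{s'}$ at any two elements of $X$ differ by a factor of at least $\Lambda$. Similar systems of coordinates appear in the work of P\'or \cite{Por}. We do not require them to form a basis.

\begin{lemma}\label{scale}
For every $d$ and $\Lambda$ there is $c$ such that the following holds for all integers $E,L_0\ge2$. Given at least $L_0^{E^c}$ vectors in $\mathbb R^d$ with first coordinate $1$, there are an integer $L\ge L_0$, a subsequence $X$ with $|X|\ge L^E$, and functionals $\varphi_1,\dots,\varphi_h$ with these properties:
\begin{enumerate}
\item[(i)] $h\le d$, the functional $\varphi_1$ is the first coordinate, and the $\varphi_s$ are $\Lambda$-separated on $X$;
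\item[(ii)] for every linear functional $\ell$ and every $S\subset X$, there are $s\in[h]$ and $\gamma\in\mathbb R$ such that
$$\ell(x)\in\gamma\,\varphi_s(x)\cdot[1,\tfrac32]$$
for at least $|S|/L$ elements $x\in S$.
\end{enumerate}
\end{lemma}

We call $s$ the \emph{index} and $\gamma$ the \emph{coefficient} of $\ell$. If $\gamma=0$, we take $s=1$.

\begin{proof}
We may assume $\Lambda>d$. First, $d+1$ functionals cannot be $\Lambda$-separated on more than $(d+1)^2$ elements. Indeed, take a linear dependence $\sum c_s\varphi_s=0$. At each element, the largest of the numbers $|c_s\varphi_s(x)|$ is at most $d$ times the second largest. Two elements give the same ordered pair $(s,s')$ of largest summands. At these elements, the values of $\varphi_s/\varphi_{s'}$ differ by a factor of at most $d$.

Let $N_{d+1}$ be the maximum of $L_0$ and a sufficiently large constant, and put $N_h=N_{h+1}^{2E}$ for $h=d,\dots,1$. Then $N_1\le L_0^{E^c}$. Choose the largest $h\le d+1$ for which some $h$ functionals, starting with the first coordinate, are $\Lambda$-separated on a subsequence $X$ of length $N_h$. We have $1\le h\le d$. Put $L=N_{h+1}^2$.

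To prove (ii), take $S_0\subset S$ of size at least $|S|/3$ on which $\ell$ has constant sign. We may assume that this sign is positive. Let $Y\subset S_0$ be a maximal set on which $\varphi_1,\dots,\varphi_h,\ell$ are $\Lambda$-separated. Then $|Y|<N_{h+1}$. By maximality, for every $x\in S_0$ there are $y\in Y$ and $s\in[h]$ such that $\ell(x)/\varphi_s(x)$ is within a factor $\Lambda$ of $\ell(y)/\varphi_s(y)$. Each of these ranges is covered by $O(\log\Lambda+1)$ intervals of the form $\gamma\cdot[1,\frac32]$. There are thus $O(N_{h+1})\le L/3$ choices of $(s,\gamma)$, and we take the most popular.
\end{proof}

\subsection{A linear relation with a polynomial bound}

Our last step will compare logarithms of products, which is a linear problem. In general such problems cost an exponential \cite{JT}. To avoid this loss, we isolate a case that reduces to binary relations.

\begin{lemma}[Alon et al.~\cite{APPRS}; see also \cite{CFPSS}]\label{binary}
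For a binary semi-algebraic relation, every sequence of $M$ points has a homogeneous subsequence of length at least $M^\alpha$. Here $\alpha>0$ depends only on the dimension and on the number and degrees of the polynomials.
\end{lemma}

We only apply this to inequalities between $a(x)$ and $b(x')$ for $x<x'$, where $a$ and $b$ are real functions. Call a function \emph{lacunary} if it is nowhere zero and its absolute values at any two elements differ by a factor of at least $2$.

\begin{lemma}\label{linear}
Let $1\le i\le j\le k$ and $U\subset\{i+1,\dots,k\}\setminus\{j\}$. Let $A$, $B$, and $b_l$ $(l\in U)$ be real functions on an ordered set of size $M$, with $A=0$ if $i=j$. Suppose that each $b_l$ is lacunary and that, whenever $q<q'<x<x'$,
\begin{equation}\label{persist}
|A(q)-A(q')|\ge\tfrac14|b_l(x)|\quad\Longrightarrow\quad |A(q)-A(q')|\ge\tfrac14|b_l(x')|.
\end{equation}
Then
$$F=A(x_i)+B(x_j)+\sum_{l\in U}b_l(x_l)$$
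has constant sign on the increasing $k$-tuples of a subset of size $\Omega(M^\alpha)$. The implied constant and $\alpha>0$ depend only on $k$.
\end{lemma}

\begin{proof}
Assume that $M$ is large. By Lemma \ref{binary} and the pigeonhole principle, we may pass to a subset of polynomial size on which $A$ is monotone, and $A(x_i)+B(x_j)$ and each $b_l$ have constant sign. If $U$ is empty, we are done.

We may also assume that, for distinct $l,l'\in U$, the truth of $|b_l(x_l)|\ge2k|b_{l'}(x_{l'})|$ does not depend on the tuple. This inequality and the one with $l,l'$ exchanged cannot both fail, as we see by fixing one variable and using lacunarity in the other. Hence there is $l\in U$ such that, with $b=b_l$,
$$\sum_{l'\in U}b_{l'}(x_{l'})\in b(x_l)\cdot[\tfrac12,\tfrac32]$$
for all tuples. Let $M'$ be the size of the current set. Take $\lfloor\sqrt{M'}\rfloor$ consecutive blocks in it, each of size $\lfloor\sqrt{M'}\rfloor$.

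\medskip
\noindent\emph{Case 1.} In some block, $|A(q)-A(q')|<|b(x)|/4$ for all $q<q'<x$. Let $q$ be its first element and put $B'=A(q)+B$. Since $i<l$, on the rest of the block we have
$$F-B'(x_j)\in b(x_l)\cdot[\tfrac14,\tfrac74].$$
Pass to a subset of polynomial size on which $B'$ has constant sign and each of the inequalities
$$|B'(x_j)|<\tfrac14|b(x_l)|,\qquad |B'(x_j)|>2|b(x_l)|$$
holds always or never. As before, lacunarity prevents both from failing. So $F$ has the sign of $b$ throughout, or the sign of $B'$ throughout.

\medskip
\noindent\emph{Case 2.} There is no such block. Then $A$ is not constant, so $i<j$. By \eqref{persist}, the function $A$ varies over each block by at least $|b(x')|/4$, for every $x'$ in a later block. Select one element from each of the blocks numbered $9,18,27,\dots$, and consider a tuple of selected elements.

Let $x^-$ be the first element of the eight blocks preceding that of $x_i$, and let $x^+$ be the last element of the eight blocks following it. Both $x_j$ and $x_l$ come after $x^+$. The three numbers
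$$A(x^-)+B(x_j),\qquad A(x_i)+B(x_j),\qquad A(x^+)+B(x_j)$$
have the same sign and form a monotone sequence with steps of size at least $2|b(x_l)|$. The middle one therefore has absolute value at least $2|b(x_l)|$, and it determines the sign of $F$.
\end{proof}

\subsection{Comparing multilinear forms}

Let $u_x\in\mathbb R^d$ be vectors with first coordinate $1$, indexed by an ordered set. A \emph{weighted form of width $r$} is a function on increasing $k$-tuples given by
$$\tau(x_1,\dots,x_k)=T(u_{x_{i_1}},\dots,u_{x_{i_r}})\prod_{l>i_r}w_l(x_l),$$
where $r\ge1$, $i_1<\dots<i_r$, the form $T$ is $r$-linear, and the weights $w_l$ are arbitrary positive functions.

\begin{theorem}\label{forms}
Let $r\ge2$. Given at most $m$ weighted forms of width at most $r$ on an ordered set of size at least $\twr_r(n^c)$, where $c=c(k,d,m,r)$, there is a subset of size $n$ on which
\begin{enumerate}
\item[(i)] each form splits with factor $3^r$;
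\item[(ii)] for any two of the forms $\tau,\tau'$, either $|\tau|\le3^r|\tau'|$ throughout or $|\tau'|\le3^r|\tau|$ throughout.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $r$.

\medskip
\noindent\emph{Base case $r=2$.} Let $M$ be a sufficiently large power of $n$, and $E$ a sufficiently large power of $M$. We apply Lemma \ref{scale} twice, with $\Lambda=3$.

First apply it to the vectors $u_x$, with $L_0=2$ and with $E^{c'}$ in place of $E$, for a large constant $c'$. This gives functionals $\varphi_s$, a number $L_1$, and a subsequence of length at least $L_1^{E^{c'}}$. Let $\mathcal G$ be the family of functions $\log(w/w')$, where each of $w,w'$ is one of the $\varphi_s$ or a weight of one of the forms. Its size is bounded.

Next apply the lemma on this subsequence to the vectors $(1,(g(x))_{g\in\mathcal G})$, with $L_0=L_1$. We obtain functionals $\psi_s$, a number $L\ge L_1$, and a subsequence $X$ of length at least $L^E$. Both instances of Lemma \ref{scale}(ii) hold on $X$ with this $L$. All of this requires only $2^{n^{O(1)}}$ initial elements.

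Run the greedy procedure on $X$ for $M$ rounds. When $q$ is chosen, do the following.
\begin{enumerate}
\item[(a)] For each form $\tau$ of width $2$, apply Lemma \ref{scale}(ii) to $T(u_q,\cdot)$ and the $\varphi_s$. Call the coefficient $\gamma_\tau(q)$. For a form of width $1$, simply put $\gamma_\tau(q)=T(u_q)$.
\item[(b)] For each $g\in\mathcal G$, apply Lemma \ref{scale}(ii) to $x\mapsto g(x)-g(q)$ and the $\psi_s$.
\item[(c)] For all $g$, $\tau$, and chosen $q_0,q_1,q_2$ with $\gamma_\tau(q_1)\gamma_\tau(q_2)\ne0$, keep at least half of the reservoir so that the truth of
$$\big|\log|\gamma_\tau(q_1)|-\log|\gamma_\tau(q_2)|\big|\ge\tfrac14|g(x)-g(q_0)|$$
is the same for all remaining $x$.
\end{enumerate}
There are $M^{O(1)}$ requests, so the procedure can be completed. Pass to $\Omega(M)$ chosen elements $q$ on which all the indices, and the signs of all the coefficients, in (a) and (b) are independent of $q$. Let $q_0$ and $z$ be the first and last of these elements, and let $Q'$ consist of the others.

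We claim that, on $Q'$, each $g\in\mathcal G$ differs by a constant from a function $b$ that is either identically zero or lacunary. Moreover, $b$ satisfies \eqref{persist} with $A=\log|\gamma_\tau|$, for every $\tau$ with $\gamma_\tau\ne0$.

Suppose first that the index of $g$ in (b) is $1$. Take $b=g-g(z)$. For $q<x$ in $Q'$, both $g(x)-g(q)$ and $g(z)-g(q)$ lie in $\gamma\cdot[1,\frac32]$, where $\gamma$ is the coefficient at $q$. Thus
$$|b(x)|\le|\gamma|/2\le|b(q)|/2.$$
The coefficients are all zero or all nonzero, so $b$ is zero or lacunary. Since $|b|$ is nonincreasing, \eqref{persist} holds. If the index is $s\ne1$, take $b=g-g(q_0)$. Then $b(x)\in\gamma\psi_s(x)\cdot[1,\frac32]$ for a fixed $\gamma\ne0$. As $\psi_s$ is $3$-separated from $\psi_1=1$, the function $b$ is lacunary, and (c) gives \eqref{persist}. This proves the claim.

By (a), on $Q'$ each form satisfies $\tau\in\widehat\tau\cdot[1,\frac32]$, where
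$$\widehat\tau=\gamma_\tau(x_i)\prod_{l>i}\widehat w_l(x_l).$$
Here $i$ is the first position used by $\tau$, and each $\widehat w_l$ is an original weight or one of the $\varphi_s$. This proves (i).

For (ii), take two nonzero forms $\tau,\tau'$ with first positions $i\le j$. Then
$$\log|\widehat\tau/\widehat\tau'|=\log|\gamma_\tau(x_i)|-\log|\gamma_{\tau'}(x_j)|+\sum_{l>i}g_l(x_l),\qquad g_l\in\mathcal G.$$
Write each $g_l$ as a constant plus $b_l$, using the claim. Omit the zero functions, and collect the constants and all summands depending on $x_j$ into $B(x_j)$. The result has the form required by Lemma \ref{linear}, with $A=\log|\gamma_\tau|$ if $i<j$ and $A=0$ if $i=j$. Its sign is therefore constant on a subset of polynomial size, and (ii) holds there for $\tau,\tau'$. The hypotheses pass to subsets, so we can treat all pairs in turn. By the choice of $M$, at least $n$ elements remain.

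\medskip
\noindent\emph{Inductive step.} Let $r\ge3$, $\lambda=3^{r-1}$, and $M=\twr_{r-1}(n^{c'})$ for a large constant $c'$. Apply Lemma \ref{scale} with $\Lambda=4\lambda^2$, $L_0=2$, and $E$ a sufficiently large power of $M$. Run the greedy procedure for $M+2$ rounds. For each form of width $r$ and each increasing $(r-1)$-tuple $y$ of chosen elements, apply Lemma \ref{scale}(ii) to $T(u_y,\cdot)$ as soon as $y$ is complete. Here $u_y$ denotes the corresponding tuple of vectors. We obtain
\begin{equation}\label{peel}
T(u_y,u_x)\in\gamma(y)\varphi_{s(y)}(x)\cdot[1,\tfrac32]
\end{equation}
for every chosen $x$ after $y$. The number of initial elements needed is $2^{M^{O(1)}}\le\twr_r(n^c)$.

Let $z,z'$ be the last two chosen elements. For a form $\tau$ of width $r$, write $y=(x_{i_1},\dots,x_{i_{r-1}})$ and define, for each $s$,
$$F_s=\frac{T(u_y,u_z)}{\varphi_s(z)},\qquad
G_s=\frac{T(u_y,u_{z'})}{\varphi_s(z')},\qquad
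\tau_s=F_s\,\varphi_s(x_{i_r})\prod_{l>i_r}w_l(x_l).$$
These are weighted forms of width $r-1$. Replace each such $\tau$ by all the forms $F_s,G_s,2\lambda F_s,2\lambda G_s,\tau_s$, and keep the forms of smaller width. Apply the induction hypothesis to the first $M$ chosen elements, and restrict to the resulting set of size $n$.

Fix $\tau$ of width $r$. Since $F_1$ has constant sign, $\gamma(y)$ is either always zero or never zero. In the first case, $\tau=0$. In the second, we claim that $s(y)$ is constant. By \eqref{peel} and separation,
$$\frac{F_s}{G_s}\in[\tfrac23,\tfrac32]\quad\text{if }s(y)=s,\qquad
\max\Big(\frac{F_s}{G_s},\frac{G_s}{F_s}\Big)\ge\tfrac23\Lambda>2\lambda^2\quad\text{if }s(y)\ne s.$$
Suppose that $s(y)=s$ for one tuple. Then $|2\lambda F_s|\le\lambda|G_s|$ fails for that tuple, so (ii) gives $|G_s|\le2\lambda^2|F_s|$ throughout. Similarly, $|F_s|\le2\lambda^2|G_s|$ throughout. Hence $s(y)=s$ for all tuples.

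Now \eqref{peel} gives $\tau/\tau_s\in[\frac23,\frac32]$. Passing back to the original forms increases the constants in (i) and (ii) by a factor of at most $9/4<3$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
We may assume that $D\le k$ and that $n$ is large in terms of $k,d,t$. Replace each point $p_x$ by the vector $v_x$ of its nonconstant monomials of degree at most $t$. Apply Theorem \ref{origin} to these vectors, with $M=\twr_D(n^{c'})$ for a large constant $c'$. This requires at most $\twr_{D+1}(n^c)$ points. Let $z$ be the resulting origin.

Each $f\in\{f_1,\dots,f_m\}$ is a sum of multilinear forms, each in at most $D$ of the vectors $v_{x_1},\dots,v_{x_k}$. Expanding around $z$ gives
$$f(p_{x_1},\dots,p_{x_k})=\sum_{I\subset[k],\ |I|\le D}T_I,$$
where $T_I$ is multilinear in the vectors $v_{x_i}-z$ with $i\in I$, and $T_\emptyset$ is constant. With $u_x=(1,v_x-z)$, all these summands are weighted forms of width at most $D$, with weights $1$. For $T_\emptyset$ we use the first coordinate of $u_{x_1}$.

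Put $\lambda=3^D$ and $H=2^{k+1}\lambda$. Apply Theorem \ref{forms} to all the forms $T_I$ and $HT_I$ arising from $f_1,\dots,f_m$. If $D=1$, the same conclusions follow directly from the pigeonhole principle and Lemma \ref{binary}, since each form depends on just one variable. Restrict to the resulting subsequence of length $n$.

Fix $f$, and let $T_I,T_J$ be nonzero summands with $I\ne J$. We claim that one of
\begin{equation}\label{dominate}
|T_I|\ge2^{k+1}|T_J|,\qquad |T_J|\ge2^{k+1}|T_I|
\end{equation}
holds throughout. Otherwise, applying (ii) to the pairs $(T_I,HT_J)$ and $(T_J,HT_I)$ gives
$$(\lambda H)^{-1}\le|T_I/T_J|\le\lambda H$$
throughout. By symmetry, assume that there is $l\in I\setminus J$. Fix the variables before $x_l$ at the start of the subsequence and those after $x_l$ at its end. As $x_l$ takes the remaining $n-k+1$ values, $T_J$ is a nonzero constant and $T_I$ is a linear functional of $v_{x_l}-z$. This contradicts Corollary \ref{spread}.

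If all the summands vanish, then $f$ splits trivially. Otherwise, choose $T_I$ of largest absolute value at one tuple. By \eqref{dominate}, we have $f/T_I\in[\frac12,\frac32]$ at every tuple. Since $T_I$ splits with factor $3^D$, the polynomial $f$ splits with factor $3^{D+1}$.
\end{proof}

\section{Lower bounds}\label{lower}

We use the algebraic stepping-up construction of \cite{CFPSS}, in the form given by Eli\'a\v s, Matou\v sek, Rold\'an-Pensado, and Safernov\'a \cite{EMRS}. The point to check is that splitting passes from the new sequence back to the old one.

\begin{proof}[Proof of Theorem \ref{sharp}]
We prove the statement for all $C$ by induction on $D\ge0$, with $|\Delta_s|$ in place of $\Delta_s$. We also require that no $\Delta_s$ vanish on distinct terms. For $D=0$, take a sequence of length $n$ in $\mathbb R^0$.

Let $p_1,\dots,p_N$ be the sequence for $D-1$ and the factor $2C$. For a sufficiently small $\epsilon>0$, put
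$$q_\alpha=\sum_{i=1}^N\alpha_i\epsilon^i(1,p_i)\in\mathbb R^D,\qquad\alpha\in\{0,1\}^N,$$
and order the indices lexicographically. Move each point by at most $\epsilon^{N+1}$ to make the determinants nonzero. If $\alpha<\beta$ first differ at position $\delta=\delta(\alpha,\beta)$, then
\begin{equation}\label{difference}
q_\beta-q_\alpha=\epsilon^\delta\big((1,p_\delta)+O(\epsilon)\big).
\end{equation}
For $\alpha<\beta<\gamma$, the numbers $\delta(\alpha,\beta)$ and $\delta(\beta,\gamma)$ are distinct, and their minimum is $\delta(\alpha,\gamma)$.

Let $y_1,\dots,y_M$, with $M\ge2$, be a subsequence on which $|\Delta_1|,\dots,|\Delta_D|$ split with factor $C$. Let $\delta_i$ be the value of $\delta$ for $y_i,y_{i+1}$. Since $|\Delta_1|$ splits,
$$\left|\frac{\Delta_1(y_{i-1},y_{i+1})\,\Delta_1(y_i,y_{i+2})}{\Delta_1(y_{i-1},y_{i+2})\,\Delta_1(y_i,y_{i+1})}\right|\le C^2.$$
If $\delta_i>\max(\delta_{i-1},\delta_{i+1})$, then \eqref{difference} makes the left side at least $1/(2\epsilon)$, which is impossible. So $\delta_1,\dots,\delta_{M-1}$ has no interior local maximum. It therefore has a strictly monotone run $\delta_a,\dots,\delta_b$ of length at least $M/2$.

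Suppose that the run increases. For $a\le i\le b$, the value of $\delta$ for $y_i,y_{b+1}$ is $\delta_i$. Hence, for $1\le s\le D-1$ and $a\le i_0<\dots<i_s\le b$,
$$|\Delta_{s+1}(y_{i_0},\dots,y_{i_s},y_{b+1})|
=(1+O(\epsilon))\,\epsilon^{\delta_{i_0}+\dots+\delta_{i_s}}\,|\Delta_s(p_{\delta_{i_0}},\dots,p_{\delta_{i_s}})|.$$
Thus $|\Delta_1|,\dots,|\Delta_{D-1}|$ split with factor $2C$ on $p_{\delta_a},\dots,p_{\delta_b}$. If the run decreases, the differences $y_{i+1}-y_a$ give the same conclusion in the reverse order. By induction, $M/2\le2^{D-1}n$. The new sequence has length $2^N=\twr_{D+1}(n)$, as required.
\end{proof}

Regarding all the $\Delta_s$ as functions of $D+1$ points, by adding unused variables at the end, changes the bound on the length by at most $D$. So Theorem \ref{sharp} applies in the exact setting of Theorem \ref{split}.

\begin{proof}[Proof of Corollary \ref{height}]
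The upper bound is Theorem \ref{main}. For $D\ge2$, the results of Eli\'a\v s et al.~\cite{EMRS} and B\'ar\'any, Matou\v sek, and P\'or \cite{BMP} together give sequences of $\twr_D(\Omega(n))$ points in general position in $\mathbb R^D$ with no $n$-term subsequence on which $\Delta_D$ has constant sign. Since $\Delta_D$ has degree $D$, we get $h(D)\ge D$. Conlon et al.~\cite{CFPSS} constructed a $4$-ary relation on $\mathbb R$, defined by linear and quadratic inequalities, whose Ramsey function is at least $\twr_3(\Omega(n))$. Hence $h(2)\ge3$.
\end{proof}

\section{Applications}\label{apps}

\begin{proof}[Proof of Corollary \ref{cost}]
For any two graphs on $[k]$, the difference of their costs is a polynomial of width at most $2$. Apply Theorem \ref{split} to all these differences. Each has constant sign on the resulting subsequence.
\end{proof}

In particular, all $k$-tuples of this subsequence have the same cheapest tours and, for even $k$, the same cheapest perfect matchings. The same proof treats costs of $D$-uniform hypergraphs, such as sums of squared volumes of $(D-1)$-simplices, with a tower of height $D+1$ in every dimension.

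\section{Concluding remarks}

1. It remains to decide whether $h(D)$ is $D$ or $D+1$ for $D\ge3$. The first open case is whether cubic relations always have at most double exponential Ramsey numbers. By Theorem \ref{sharp}, a proof that $h(D)=D$ would have to determine the signs of the polynomials without making them split.

\medskip
\noindent 2. A single exponential is necessary in Theorem \ref{origin}. Indeed, Corollary \ref{spread} shows that a subsequence of $1,\dots,N$ with the stated property has length $O(\log N)$. Our proof gives an exponent $c$ that grows with $d$. We do not know whether $2^{O_d(M)}$ points always suffice.

\begin{thebibliography}{99}

\bibitem{AT} A. Adibelli and I. Tomon, Ramsey theory of low-degree semialgebraic relations, arXiv:2602.18316 (2026).

\bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v ci\'c, and M. Sharir, Crossing patterns of semi-algebraic sets, \emph{J. Combin. Theory Ser. A} 111 (2005), 310--326.

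\bibitem{BMP} I. B\'ar\'any, J. Matou\v sek, and A. P\'or, Curves in $\mathbb R^d$ intersecting every hyperplane at most $d+1$ times, \emph{J. Eur. Math. Soc.} 18 (2016), 2469--2482.

\bibitem{BM} B. Bukh and J. Matou\v sek, Erd\H os--Szekeres-type statements: Ramsey function and decidability in dimension 1, \emph{Duke Math. J.} 163 (2014), 2243--2270.

\bibitem{CM} A. Chernikov and A. Mennen, Combinatorial properties of nonarchimedean convex sets, \emph{Pacific J. Math.} 323 (2023), 1--30.

\bibitem{CFPSS} D. Conlon, J. Fox, J. Pach, B. Sudakov, and A. Suk, Ramsey-type results for semi-algebraic relations, \emph{Trans. Amer. Math. Soc.} 366 (2014), 5043--5065.

\bibitem{EMRS} M. Eli\'a\v s, J. Matou\v sek, E. Rold\'an-Pensado, and Z. Safernov\'a, Lower bounds on geometric Ramsey functions, \emph{SIAM J. Discrete Math.} 28 (2014), 1960--1970.

\bibitem{ER} P. Erd\H os and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

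\bibitem{JT} Z. Jin and I. Tomon, Ramsey numbers of semi-algebraic and semi-linear hypergraphs, \emph{J. Combin. Theory Ser. B} 163 (2023), 54--82.

\bibitem{Por} A. P\'or, Universality of vector sequences and universality of Tverberg partitions, arXiv:1805.07197 (2018).

\end{thebibliography}

\end{document}
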